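\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\SM}{\mathcal S_{\mathcal M}}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf 1}

\begin{document}

\title[Geometric means and Triebel-Lizorkin spaces]{A maximal inequality for geometric means and operator-valued Triebel-Lizorkin spaces of general indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification:} Primary: 46L52, 42B25. Secondary: 42B30, 42B35, 47A64}
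\thanks{{\it Key words:} Noncommutative maximal inequalities, geometric mean, Triebel-Lizorkin spaces, product Hardy spaces, pseudo-differential operators}

\begin{abstract}
We prove a noncommutative maximal inequality valid in $L_p$ for every $p>0$: the geometric means of a positive operator-valued function over all dyadic boxes have a common majorant of comparable norm. From it we derive Peetre's inequality in Pisier's spaces $L_p(\ell_q)$ for $0<p<\infty$ and $\min(p,1)\le q\le\infty$. This yields operator-valued Triebel-Lizorkin spaces with these indices and any number of parameters. We determine their duals at $p=1$, which includes an operator-valued Chang-Fefferman theorem. We also show that radial and grand maximal functions have equivalent noncommutative maximal norms for all $p>0$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction and preliminaries}

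Let $\{\varphi_j\}_{j\ge0}$ be a Littlewood-Paley decomposition on $\R$. The classical Triebel-Lizorkin space $F^\alpha_{p,q}(\R)$ is defined by the $L_p(\ell_q)$ quasi-norm of $(2^{j\alpha}\varphi_j*f)_j$; see \cite{Tr,FJ}. Its theory, starting with independence of the decomposition, rests on the estimate
\begin{equation}\label{peetre}
\big\|(K_j*f_j)_j\big\|_{L_p(\ell_q)}\lesssim\big\|(f_j)_j\big\|_{L_p(\ell_q)} .
\end{equation}
Here $\widehat f_j$ is supported in $\{|\xi|\le 2^{j+1}\}$ and $K_j$ is a normalized bump of width $2^{-j}$. Peetre \cite{Pe} proved \eqref{peetre} for $0<p<\infty$ and $0<q\le\infty$. He dominated $K_j*f_j$ by $M(|f_j|^r)^{1/r}$, where $M$ is the Hardy-Littlewood operator and $r$ is small, and then applied the inequality of Fefferman and Stein \cite{FS1}.

\medskip

For functions with values in a von Neumann algebra, Hardy spaces were constructed by Mei \cite{Mei}. Triebel-Lizorkin spaces were constructed by Xiong, Xu and Yin \cite{XXY} on quantum tori, and by Xia and Xiong \cite{XX} on $\R$, with applications to pseudo-differential operators in \cite{XX2}. All these spaces have $q=2$ and one parameter. Xia and Xiong point to two obstacles. First, the case $q\neq2$ calls for Pisier's vector-valued norms \cite{Pi}, and they leave it aside. Second, there are no pointwise maximal functions.

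The two obstacles are related. Noncommutative maximal inequalities for linear averages do exist, of strong type for $p>1$ and of weak type for $p=1$; see \cite{Cu,Ju,JX,Mei} and, for the present state of the weak type theory, \cite{HWWX}. But Peetre's passage to a small power is not available, because $t\mapsto t^{1/r}$ is not operator monotone.

\medskip

We replace the small power by its limit as $r\to0$, the geometric mean. For a positive operator-valued step function $w$ on the line, define $G_I(w)$ on dyadic intervals by the rule $G_I(w)=G_{I_+}(w)\,\#\,G_{I_-}(w)$, where $I_\pm$ are the halves of $I$ and $\#$ is the operator geometric mean. For a dyadic box $R$, take these means one variable at a time. Our first main result, Theorem \ref{thm-max}, gives for every $0<p\le\infty$ a function $W$ such that
\[
G_R(w)\le W(s)\quad\text{for all $R$ and all $s\in R$},\qquad \|W\|_p\le C_{p,d}\,\|w\|_p .
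\]
The inequality on the left is an operator inequality, and the constant does not depend on the algebra.

The second main result, Theorem \ref{thm-peetre}, is \eqref{peetre} in Pisier's norms for
\[
0<p<\infty,\qquad \min(p,1)\le q\le\infty .
\]
The scales may differ from one coordinate to another. The theorem also holds for column norms, and then the kernels may be operator-valued. For Pisier's norms with $1<p<\infty$ it follows from Mei's maximal inequality by interpolation. The difficulty lies in $p\le1$, where convolution operators are unbounded on general families.

There are three consequences.
\begin{itemize}
\item Operator-valued Triebel-Lizorkin spaces are well defined for all the above indices and any number of parameters. They have the lifting and sampling properties, and in one parameter pseudo-differential operators act on them (Theorem \ref{thm-TL}).
\item Their duals at $p=1$ are given by a Carleson condition (Theorem \ref{thm-dual}). A special case is an operator-valued form of the product $H_1$-BMO duality of Chang and Fefferman \cite{CF}.
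\item One radial maximal function controls the grand maximal function in the noncommutative $L_p(\ell_\infty)$ norm, for every $p>0$ (Theorem \ref{thm-grand}). The scalar theorem is due to Fefferman and Stein \cite{FS2}.
\end{itemize}
We know of no earlier operator-valued theory with $q\ne2$ or with several parameters. Two things are not done here. We do not treat $q<\min(p,1)$. Nor do we decide whether Pisier's spaces are UMD for all $1<p,q<\infty$, a problem tied to a question of Ruan \cite{Qiu}; our arguments do not need it.

\medskip

The scalar geometric maximal operator is classical \cite{CN}, and iterated midpoints are martingales in a space of nonpositive curvature in the sense of \cite{Stu}. We stop them with Cuculescu's projections \cite{Cu}. We count these projections with a logarithmic determinant, a kind of potential familiar from online regression \cite{CL}. The factorization in Proposition \ref{prop-step} is a two-sided relative of the algebraic atoms of martingale theory \cite{CRX}.

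\subsection*{Noncommutative $L_p$-spaces}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. Let $\N=L_\infty(\R)\overline\otimes\M$, with trace $\tau_\N=\int\otimes\,\tau$. We write $\SM$ for the set of $x\in\M$ with $x=zxz$ for some projection $z$ of finite trace. Our test functions form the algebraic tensor product $\D=\mathcal F^{-1}(C_c^\infty(\R))\otimes\SM$.

Let $x=(x_j)$ be a finite family in $L_p(\N)$, $0<p<\infty$. The letter $X$ stands for one of the following quasi-norms.

\smallskip
\noindent\emph{Type I.} For $0<u,q,v\le\infty$ and $\frac1p=\frac1u+\frac1q+\frac1v$, put
\[
\|x\|_X=\|x\|_{u,q,v}=\inf\big\{\|a\|_u\,\|y\|_{\ell_q(L_q(\N))}\,\|b\|_v:\ x_j=ay_jb\big\}.
\]
For $u=v$ this is $L_p(\N;\ell_q)$, which is Pisier's space when $p\ge1$. For $u=\infty$ it is the column space $L_p(\N;\ell_q^c)$.

\smallskip
\noindent\emph{Type II.} For $1\le q<p$, put $L_p(\N;\ell_q)=(L_p(\N;\ell_\infty),L_p(\N;\ell_1))_{1/q}$. Its norm is the supremum of $\|(ax_jb)\|_{\ell_q(L_q)}$ over $\|a\|_{2r},\|b\|_{2r}\le1$, where $\frac1r=\frac1q-\frac1p$; see \cite{Pi,JP}. In particular, it is monotone on positive families. For $2\le q<p$, the column norm is
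\[
\|x\|_{L_p(\N;\ell_q^c)}=\|(|x_j|^2)\|^{1/2}_{L_{p/2}(\N;\ell_{q/2})}.
\]

In both types, the column norm with $q=2$ equals $\|(\sum|x_j|^2)^{1/2}\|_p$. The norm of an infinite family is the supremum over its finite subfamilies.

A quasi-norm of type I satisfies
\begin{equation}\label{triangle}
\Big\|\sum_nx^n\Big\|_X^\kappa\le\sum_n\|x^n\|_X^\kappa,\qquad \frac1\kappa=\frac1{\bar u}+\frac1q+\frac1{\bar v},\quad \bar u=\min(u,2),\ \bar v=\min(v,2).
\end{equation}
Indeed, let $x^n_j=t_n^{1/\kappa}a_ny^n_jb_n$ with factors of norm one and $\sum t_n=1$. The sum is the product of the row $(t_n^{1/\bar u}a_n)$, the diagonal matrix $(t_n^{1/q}y_j^n)$ and the column $(t_n^{1/\bar v}b_n)$. Each has norm at most one, and polar decomposition of the row and the column gives \eqref{triangle}. For type II, \eqref{triangle} holds with $\kappa=1$. It follows that the norm of a finite family is continuous under entrywise convergence in $L_p(\N)$.

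Multiplying each $x_j$ by a scalar function of modulus at most one does not increase $\|x\|_X$. For column norms, the same holds for left multiplication by contractions of $\N$.

\subsection*{Dyadic grids}
Products and quotients of vectors are taken coordinatewise. For $\lambda\in(2^{\mathbb Z})^d$, let $\RR(\lambda)$ be the grid of dyadic boxes $R=\lambda(k+[0,1)^d)$, $k\in\mathbb Z^d$. Such a box has corner $s_R=\lambda k$ and volume $\mathrm{vol}(\lambda)$, and $\rho R$ denotes its concentric dilate. A step function is a function of bounded support that is constant on the boxes of some grid. Constants in $\lesssim$ and $\approx$ never depend on the algebra or on the operator-valued functions.

\medskip

Section \ref{sec-mean} collects facts on the geometric mean, and section \ref{sec-max} proves the maximal inequality. Section \ref{sec-mult} passes from step functions to polynomials, and from polynomials to functions with bounded spectrum. Section \ref{sec-TL} treats Triebel-Lizorkin spaces and their duals. Maximal characterizations come last.

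\section{Geometric means}\label{sec-mean}

In this section and the next, $(\A,\tau)$ is a von Neumann algebra with a normal faithful finite trace, and $\A_{++}$ is the set of its positive invertible elements. For $x,y\in\A_{++}$ let
\[
x\# y=x^{1/2}(x^{-1/2}yx^{-1/2})^{1/2}x^{1/2}.
\]
This mean is symmetric, positively homogeneous and increasing in each variable. It also satisfies (see \cite{KA})
\begin{equation}\label{mean}
\begin{gathered}
(x+x')\#(y+y')\ge x\# y+x'\# y',\qquad (x\# y)^{-1}=x^{-1}\# y^{-1},\\
(x\otimes x')\#(y\otimes y')=(x\# y)\otimes(x'\# y').
\end{gathered}
\end{equation}
If $m=x_+\# x_-$, then $x_-=mx_+^{-1}m$. So there is a selfadjoint $h\in\A$ with
\begin{equation}\label{midpoint}
x_\pm=m^{1/2}\exp(\pm h)\,m^{1/2}.
\end{equation}

\begin{lem}\label{lem-convex}
For $0<q\le\infty$, $c\in\A$ and $x_\pm,y_\pm\in\A_{++}$,
\[
\big\|(x_+\# x_-)^{1/2}c\,(y_+\# y_-)^{1/2}\big\|_q^2\le\|x_+^{1/2}cy_+^{1/2}\|_q\,\|x_-^{1/2}cy_-^{1/2}\|_q .
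\]
\end{lem}

\begin{proof}
By \eqref{midpoint} and unitary invariance, it suffices to prove $\|c\|_q^2\le\|c_+\|_q\|c_-\|_q$, where $c_\pm=\exp(\pm h/2)\,c\exp(\pm h'/2)$ and $h,h'$ are selfadjoint. The operator $c_+^*c_-$ is similar to $c^*c$, so its Brown measure is the spectral distribution of $c^*c$. Brown's form of Weyl's inequality \cite{Br} states that the Brown measure $\mu_T$ of $T$ satisfies $\int|z|^rd\mu_T\le\|T\|_r^r$ for all $r>0$. Hence $\|c^*c\|_{q/2}\le\|c_+^*c_-\|_{q/2}$; for $q=\infty$ use the spectral radius. H\"older's inequality finishes the proof.
\end{proof}

The next lemma says that $\A_{++}$ has nonpositive curvature. It is known \cite{AL}, and we include the short proof.

\begin{lem}\label{lem-curv}
In the notation of \eqref{midpoint},
\[
\|\log m\|_2^2+\|h\|_2^2\le\tfrac12\big(\|\log x_+\|_2^2+\|\log x_-\|_2^2\big).
\]
\end{lem}

\begin{proof}
Let $\gamma(t)=m^{-1/2}x_+^tm^{-1/2}=\exp H(t)$, so that $H(0)=-\log m$ and $H(1)=h$. By Duhamel's formula,
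\[
\gamma^{-1/2}\gamma'\gamma^{-1/2}=\int_{-1/2}^{1/2}\exp(\theta\,\mathrm{ad}H)\,d\theta\;(H').
\]
The left side has $L_2$-norm $\tau((\gamma^{-1}\gamma')^2)^{1/2}=\|\log x_+\|_2$. Since $\mathrm{ad}H$ is selfadjoint on $L_2(\A)$, the integral is an operator $\ge1$. Thus $\|H'\|_2\le\|\log x_+\|_2$, and so $\|\log m+h\|_2\le\|\log x_+\|_2$. Likewise $\|\log m-h\|_2\le\|\log x_-\|_2$. Now apply the parallelogram law.
\end{proof}

For a projection $e\in\A$ and $x\in\A_{++}$, put $e^\perp=1-e$ and
\[
D(e,x)=\tau\log(exe+e^\perp).
\]

\begin{lem}\label{lem-det}
We have
\begin{enumerate}[\rm(1)]
\item $D(e^\perp,x)-D(e,x^{-1})=\tau\log x$;
\item $D(e,x)\ge\tau(e\log x)$;
\item $D(e,x_+)+D(e,x_-)\le2D(e,m)+\|h\|_2^2$ in the notation of \eqref{midpoint}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Block Gaussian elimination gives
\[
x=(1+n)^*\big(e^\perp xe^\perp\oplus(ex^{-1}e)^{-1}\big)(1+n),\qquad n\in e^\perp\A e.
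\]
The Fuglede-Kadison determinant \cite{FK} is multiplicative, and it equals one at $1+n=\exp n$ because $\tau(n)=0$.

(2) This is the operator Jensen inequality for the logarithm.

(3) Let $c_t=\exp(th/2)m^{1/2}e$ and $g(t)=\tau\log(c_t^*c_t)$, computed in $e\A e$. Then $g'(t)=\tau(P_th)$, where $P_t=c_t(c_t^*c_t)^{-1}c_t^*$ is a projection. Since $P_t'=\frac12(hP_t+P_th)-P_thP_t$, we get
\[
g''(t)=\tau(P_th^2)-\|P_thP_t\|_2^2\le\|h\|_2^2 .
\]
Therefore $g(1)+g(-1)-2g(0)\le\|h\|_2^2$.
\end{proof}

\section{The maximal inequality}\label{sec-max}

Let $\Omega$ be a dyadic box and $w:\Omega\to\A_{++}$ a step function. Suppose first that $d=1$. For a dyadic interval $I\subset\Omega$, let $G_I(w)$ be the value of $w$ on $I$ if $w$ is constant there, and in general let $G_I(w)=G_{I_+}(w)\# G_{I_-}(w)$. For a box $R=I_1\times\dots\times I_d$, define $G_R(w)$ by applying $G_{I_1}$ in the first variable, then $G_{I_2}$ in the second, and so on.

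By \eqref{mean}, the map $G_R$ is increasing, homogeneous and superadditive, and it commutes with inverses and tensor products. Iterating Lemma \ref{lem-convex} gives, for constant $c\in\A$,
\begin{equation}\label{jensen}
\big\|G_R(w)^{1/2}c\,G_R(w')^{1/2}\big\|_q\le\Big(\frac1{|R|}\int_R\|w(s)^{1/2}c\,w'(s)^{1/2}\|_q^q\,ds\Big)^{1/q},
\end{equation}
with a supremum on the right when $q=\infty$.

\begin{lem}\label{lem-stop}
Let $d=1$, and let $I$ run over the dyadic subintervals of $\Omega$ down to a generation on which $w$ is constant. There are projections $\pi_I\in\A$, mutually orthogonal for nested intervals, such that $e_I=\sum_{J\supset I}\pi_J$ satisfies
\[
e_I^\perp\le3\,G_I(w)^{-1}\qquad\text{and}\qquad\sum_I|I|\,\tau(\pi_I)\le2\int_\Omega\|\log w(s)\|_2^2\,ds .
\]
\end{lem}

\begin{proof}
Write $m_I=G_I(w)$ and $m_{I_\pm}=m_I^{1/2}\exp(\pm h_I)m_I^{1/2}$. Let $\hat I$ be the parent of $I$, with $e_{\hat\Omega}=0$. Define, from large intervals to small ones,
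\[
\pi_I=\un_{(3,\infty)}\big(e_{\hat I}^\perp m_Ie_{\hat I}^\perp\big),\qquad e_I=e_{\hat I}+\pi_I .
\]
Then $\|m_I^{1/2}e_I^\perp\|^2\le3$, which is the first assertion.

Since $\pi_I$ is a spectral projection and $\log3>1$, we have
\[
D(e_I^\perp,m_I)+\tau(\pi_I)\le D(e_{\hat I}^\perp,m_I).
\]
Put $D_I=D(e_I,m_I^{-1})$. By Lemma \ref{lem-det}(1), the last inequality becomes
\[
D_I+\tau(\pi_I)\le D(e_{\hat I},m_I^{-1}).
\]
In particular $D_\Omega+\tau(\pi_\Omega)\le0$. Lemma \ref{lem-det}(3), applied to the inverses, then gives
\[
\frac12\sum_\pm\big(D_{I_\pm}+\tau(\pi_{I_\pm})\big)\le D_I+\frac12\|h_I\|_2^2 .
\]
Multiply by $|I|$ and sum. Let $T=\sum_I|I|\tau(\pi_I)$, and let $\sum'$ denote the sum over the last generation, where $h_I=0$. We obtain
\[
T\le-{\sum_I}'|I|D_I+\frac12\sum_I|I|\,\|h_I\|_2^2 .
\]
Let $\Lambda^2=\int_\Omega\|\log w\|_2^2$. By Lemma \ref{lem-curv} and telescoping, the last sum is at most $\Lambda^2$. By Lemma \ref{lem-det}(2) and the identity $\sum'|I|\tau(e_I)=T$,
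\[
-{\sum_I}'|I|D_I\le{\sum_I}'|I|\,\tau(e_I\log m_I)\le T^{1/2}\Lambda .
\]
Hence $T\le T^{1/2}\Lambda+\frac12\Lambda^2\le\frac12T+\Lambda^2$.
\end{proof}

\begin{thm}\label{thm-max}
Let $0<r\le\infty$ and $\rho\ge1$. For every step function $w:\Omega\to\A_{++}$ there is a positive step function $W:\R\to\A$ such that
\[
G_R(w)\le W(s)\quad\text{for all dyadic boxes $R\subset\Omega$ and all $s\in\rho R$},
\]
and $\|W\|_r\le C_{r,d}\,\rho^{d/r}\|w\|_r$.
\end{thm}

\begin{proof}
The case $r=\infty$ follows from monotonicity. Let $r<\infty$. We may assume that $\rho$ is an odd integer.

\emph{Step 1: the majorant for $d=1$.} Choose integers $i_0<i_1$ with $2^{i_0}\le w\le2^{i_1}$. For $i_0\le i\le i_1$, put $w_i=\max(1,2^{-i}w)^2$. By functional calculus, $\sum_i2^{-i}w_i^{-1}\le4w^{-1}$. Let $\pi_{i,I}$ and $e_{i,I}$ be given by Lemma \ref{lem-stop} for $w_i$. Superadditivity yields
\begin{equation}\label{super}
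4\,G_I(w)^{-1}\ge\sum_i2^{-i}G_I(w_i)^{-1}\ge\frac13\sum_i2^{-i}e_{i,I}^\perp .
\end{equation}
Define
\[
\zeta_i=\bigvee_{i'\ge i}\bigvee_J\un_{\rho J}\otimes\pi_{i',J},\qquad V=2^{i_0}\un_{\rho\Omega}+\sum_i2^i\zeta_i .
\]
The projections $\zeta_i$ decrease, and $\zeta_{i_1}=0$ because $w_{i_1}=1$. Set $\zeta_{i_0-1}=\un_{\rho\Omega}$. Then $V$ equals $2^i$ on $\zeta_{i-1}-\zeta_i$, so $\sum_i2^{-i}\zeta_i^\perp\ge V^{-1}$ on $\rho\Omega$.

If $s\in\rho I$, then $s\in\rho J$ for all $J\supset I$, and so $e_{i,I}\le\zeta_i(s)$. Thus \eqref{super} gives $G_I(w)\le12V(s)$. An interval below the last generation inherits this bound from its ancestor. We take $W=12V$.

\emph{Step 2: its norm.} By Lemma \ref{lem-stop}, the trace of $\zeta_i$ is at most
\[
8\rho\sum_{i'\ge i}\int_\Omega\tau\big(\log_+^2(2^{-i'}w)\big).
\]
Moreover $\sum_{i\in\mathbb Z}2^{ir}\log_+^2(2^{-i}t)\le C_rt^r$ for $t>0$. Therefore
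\[
\|V\|_r^r\le2^{i_0r}\rho|\Omega|\tau(1)+\sum_{i\ge i_0}2^{(i+1)r}\int\tau(\zeta_i)\le C_r\,\rho\,\|w\|_r^r .
\]

\emph{Step 3: several variables.} Apply the case $d=1$ in the first variable, including the finitely many cells of the other variables in the algebra. The resulting step function $W_1$ is invertible on its support. It dominates the mean of $w$ over $I_1$ whenever $s_1\in\rho I_1$. Now apply the case $d=1$ to $W_1$ in the second variable, and continue. Since every $G_{I_k}$ is increasing, the function obtained after $d$ steps has the required properties.
\end{proof}

\section{Multiplier theorems}\label{sec-mult}

We return to a semifinite $\M$. Each index $j$ now comes with a vector $\lambda_j\in(2^{\mathbb Z})^d$, and no constant will depend on these vectors. In the first two subsections $X$ is of type I, and $\beta=\frac du+\frac dv$.

\subsection{Step functions}
A \emph{step family} is a finite family of finite sums $c_j=\sum_{R\in\RR(\lambda_j)}\un_R\otimes c_{j,R}$ with $c_{j,R}\in\SM$.

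\begin{lem}\label{lem-regular}
Let $x$ be a nonzero finite family of step functions supported in $\Omega=[-2^L,2^L)^d$, with values in $\A=z\M z$, where $\tau(z)<\infty$. There are step functions $a,b:\Omega\to\A_{++}$ with
\[
\|a\|_u=\|b\|_v=1\qquad\text{and}\qquad\|(a^{-1}x_jb^{-1})\|_{\ell_q(L_q)}\lesssim\|x\|_X .
\]
\end{lem}

\begin{proof}
Take an almost optimal factorization $x_j=ay_jb$, and let $\zeta=\un_\Omega\otimes z$. Replace $a$ by $(\zeta aa^*\zeta+\delta\zeta)^{1/2}$ and $b$ by $(\zeta b^*b\zeta+\delta\zeta)^{1/2}$, with $\delta$ small. The new middle factor $y_j=a^{-1}x_jb^{-1}$ is the old one multiplied by contractions on both sides.

Next truncate $a$ and $b$ at a large height. As the $x_j$ are bounded, this changes $y_j$ arbitrarily little in operator norm.

Finally, take a grid on which all $x_j$ are constant. Each of its boxes contains a point at which the quantities $\|a(s)\|_u^u$, $\|b(s)\|_v^v$ and $\sum_j\|y_j(s)\|_q^q$ are each at most four times their mean over the box. (For an infinite exponent, use the essential supremum.) Freeze $a$ and $b$ at these points and normalize.
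\end{proof}

The set $\Omega$ is a union of $2^d$ dyadic cubes. We will apply Theorem \ref{thm-max} on each of them and add the majorants.

\begin{prop}\label{prop-step}
Let $c$ be a step family.
\begin{enumerate}[\rm(1)]
\item We can write $c_{j,R}=a_Ry_{j,R}b_R$, where $a_R,b_R\in\SM$ are positive and $y$ is a step family with $\|y\|_{\ell_q(L_q)}\lesssim\|c\|_X$. Moreover, for each $\rho\ge1$ there are positive $A,B\in\N$ such that
\[
\un_{\rho R}\otimes a_R^2\le A^2,\quad\un_{\rho R}\otimes b_R^2\le B^2,\quad\|A\|_u\lesssim\rho^{d/u},\quad\|B\|_v\lesssim\rho^{d/v}.
\]
\item If $\rho\ge1$ and $k_j\in\mathbb Z^d$ satisfy $|k_j|_\infty\le\rho$, then
\[
\|(c_j(\cdot+\lambda_jk_j))\|_X\lesssim\rho^\beta\|c\|_X .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $a,b$ from Lemma \ref{lem-regular}, and put $a_R=G_R(a^2)^{1/2}$ and $b_R=G_R(b^2)^{1/2}$. The bound on $y$ is \eqref{jensen} with the weights $a^{-2}$ and $b^{-2}$. The majorants come from Theorem \ref{thm-max} with $r=u/2$ and $r=v/2$.

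For (2), use (1) with $2\rho+1$ in place of $\rho$. The translated left factors have squares at most $A^2$, so they have the form $A\alpha_j$ with contractions $\alpha_j$. The same holds on the right. Absorb the contractions into the translated $y_j$.
\end{proof}

\subsection{Piecewise polynomials}
The range of an operator-valued polynomial can rotate inside a box, so \eqref{jensen} does not apply to it directly. For affine functions, we move the rotation into a $2\times2$ weight.

\begin{lem}\label{lem-affine}
Let $d=1$. On each interval of $\RR(\lambda_j)$, let $\theta_j$ increase linearly from $-\frac12$ to $\frac12$. Then for all step families $c$ and $c'$,
\[
\|c'\|_X\lesssim\|(c_j+\theta_jc_j')\|_X .
\]
\end{lem}

\begin{proof}
Let $\e\le1$ be a power of two, and let $\theta_j^\e$ be the average of $\theta_j$ over the intervals of length $\e\lambda_j$. Since $|\theta_j-\theta_j^\e|\le\e$, the family consisting of all $c_j+\theta_j^\e c_j'$ and all $\e c_j'$ has norm at most a constant times
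\[
M=\|(c_j+\theta_jc_j')\|_X+\e\|c'\|_X .
\]
Apply Lemma \ref{lem-regular} to this family, and define $a_I,b_I$ as above. For $I\in\RR(\lambda_j)$, consider on $I$ the matrices
\[
\mathbf c=\begin{pmatrix}c_{j,I}&0\\c'_{j,I}&0\end{pmatrix},\qquad
g=\begin{pmatrix}1&\theta_j^\e\\0&\e\end{pmatrix},\qquad
\mu(t,y)=\frac\e y\begin{pmatrix}1&t\\t&t^2+y^2\end{pmatrix}.
\]
The nonzero entries of $g\mathbf c$ are $c_j+\theta_j^\e c_j'$ and $\e c_j'$, and $g^*g=\mu(\theta_j^\e,\e)$.

All the matrices $\mu(t,y)$ have determinant $\e^2$. By \eqref{midpoint}, the geometric mean of two positive $2\times2$ matrices with equal determinants is the multiple of their sum that has the same determinant. Hence
\[
\mu(t-\delta,y)\#\mu(t+\delta,y)=\mu\big(t,\sqrt{y^2+\delta^2}\big).
\]
Iterating this identity, we find
\[
G_I(g^*g)=\mu(0,Y)=\e\,\mathrm{diag}(Y^{-1},Y),\qquad Y^2=\e^2+\frac{1-\e^2}{12}\ge\frac1{12}.
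\]

Now apply \eqref{jensen} in $M_2\otimes\A$ to $\mathbf c$, with the weights $g^*g\otimes a^{-2}$ and $1\otimes b^{-2}$. Keep only the lower left entry, and sum over $j$ and $I$. This gives
\[
\sqrt\e\,\Big(\sum_{j}\sum_{I\in\RR(\lambda_j)}|I|\,\|a_I^{-1}c'_{j,I}b_I^{-1}\|_q^q\Big)^{1/q}\lesssim M .
\]
By Theorem \ref{thm-max}, the left side dominates a constant multiple of $\sqrt\e\,\|c'\|_X$. The constants do not depend on $\e$. So for small $\e$ the term $\e\|c'\|_X$ in $M$ can be absorbed.
\end{proof}

\begin{prop}\label{prop-poly}
Let $(P_j)$ be a finite family of functions of bounded support. Assume that on each box of $\RR(\lambda_j)$, the function $P_j$ is a polynomial of degree at most $L$ with coefficients in $\SM$. Then for every multi-index $\gamma$,
\[
\|(\lambda_j^\gamma\partial^\gamma P_j)\|_X\le C_L\|(P_j)\|_X,
\]
the derivatives being taken inside the boxes.
\end{prop}

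\begin{proof}
We differentiate in one variable at a time and include the other variables in $\M$. So let $d=1$, and put $N_k=\|(\lambda_j^kP_j^{(k)})\|_X$. These numbers are finite, and they vanish for $k>L$.

Fix $k<L$ and a power of two $\eta\le1$. On each interval of $\RR(\eta\lambda_j)$, with midpoint $t$, put
\[
c_j=\lambda_j^kP_j^{(k)}(t),\qquad c_j'=\eta\lambda_j^{k+1}P_j^{(k+1)}(t).
\]
Let $\theta_j$ refer to this finer grid. Expand $c_j$ and $c_j'$ by Taylor's formula about the variable point $s$. Both
\[
c_j+\theta_jc_j'-\lambda_j^kP_j^{(k)}\qquad\text{and}\qqu\ c_j'-\eta\lambda_j^{k+1}P_j^{(k+1)}
\]
are sums over $m\ge2$ of $\eta^m\lambda_j^{k+m}P_j^{(k+m)}$ times scalar functions bounded by one. Lemma \ref{lem-affine} therefore gives
\[
\eta N_{k+1}\le C_L\Big(N_k+\sum_{m\ge2}\eta^mN_{k+m}\Big).
\]

Let $\delta<1$ be a power of two. Set $\omega_0=1$ and $\omega_{k+1}=\delta^{2(L-k)}\omega_k$, and choose $\eta=\delta^{2(L-k)-1}$. Then
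\[
\omega_{k+1}N_{k+1}\le LC_L\,\delta\max_i\omega_iN_i\qquad(0\le k<L).
\]
If $LC_L\delta<1$, the maximum equals $N_0$.
\end{proof}

By truncation to large cubes, Propositions \ref{prop-step}(2) and \ref{prop-poly} extend to families whose coefficients decrease rapidly at infinity.

\subsection{Functions with bounded spectrum}
Let $X$ be of type I or II. Fix $N\ge2d$; for type I we also require $N>\beta+d/\kappa$. Measurable kernels $K_j$ are called \emph{admissible} if
\[
|K_j(s,t)|\le\mathrm{vol}(\lambda_j)^{-1}\big(1+|(s-t)/\lambda_j|\big)^{-N}.
\]
If $X$ is a column norm, the $K_j$ may take values in $\M$, with the same bound on $\|K_j(s,t)\|_\M$. We write
\[
K_jf(s)=\int K_j(s,t)f(t)\,dt,\qquad f_j^\eta=\sum_{R\in\RR(\eta\lambda_j)}\un_R\otimes f_j(s_R).
\]

\begin{thm}\label{thm-peetre}
Let $B\ge1$, and let $(f_j)$ be a finite family in $\D$ with $\widehat f_j$ supported in $\{\xi:|\lambda_j\xi|_\infty\le B\}$. For all admissible kernels,
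\[
\|(K_jf_j)\|_X\lesssim\|(f_j)\|_X .
\]
The constant depends only on $d$, $B$, $N$ and the indices of $X$. Moreover, for each fixed power of two $\eta\le\frac1{4B}$, we have $\|(f_j^\eta)\|_X\approx\|(f_j)\|_X$, with constants that may also depend on $\eta$.
\end{thm}

\begin{proof}
Choose a Schwartz function $\psi$ whose Fourier transform equals one on $[-B,B]^d$ and vanishes outside $[-2B,2B]^d$. For $\eta\le\frac1{4B}$ we have the reproducing and sampling formulas
\begin{equation}\label{sampling}
f_j(s)=\frac1{\mathrm{vol}(\lambda_j)}\int\psi\Big(\frac{s-t}{\lambda_j}\Big)f_j(t)\,dt=\eta^d\sum_{k\in\mathbb Z^d}\psi\Big(\frac s{\lambda_j}-\eta k\Big)f_j(\eta\lambda_jk).
\end{equation}
In the first two steps $X$ is of type I.

\emph{Step 1.} By the second formula in \eqref{sampling},
\[
K_jf_j=\sum_km_{j,k}\,f_j^\eta(\cdot+\eta\lambda_jk),\qquad\|m_{j,k}\|_\infty\lesssim(1+\eta|k|)^{-N}.
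\]
Proposition \ref{prop-step}(2), inequality \eqref{triangle} and the choice of $N$ give
\begin{equation}\label{from-samples}
\|(K_jf_j)\|_X\lesssim\eta^{-N}\|(f_j^\eta)\|_X,
\end{equation}
uniformly in $\eta$. By the first formula in \eqref{sampling}, the same bound holds for $\|(f_j)\|_X$.

\emph{Step 2.} Fix an integer $L>N$. On each $R\in\RR(\eta\lambda_j)$, let $P_j$ be the Taylor polynomial of $f_j$ at $s_R$ of degree $L-1$. Applying Taylor's formula to $\psi$ in the first formula of \eqref{sampling} shows that $f_j-P_j=C\eta^LK_j'f_j$ with admissible kernels $K_j'$.

On the other hand, $f_j^\eta(s)=P_j(s_R)$ is a combination of the $(\eta\lambda_j)^\gamma\partial^\gamma P_j(s)$ with bounded scalar coefficients. Proposition \ref{prop-poly} and \eqref{from-samples} now yield
\[
\|(f_j^\eta)\|_X\lesssim\|(P_j)\|_X\lesssim\|(f_j)\|_X+\eta^{L-N}\|(f_j^\eta)\|_X .
\]
The last norm is finite, and the constants do not depend on $\eta$. So for one sufficiently small $\eta$ we get $\|(f_j^\eta)\|_X\lesssim\|(f_j)\|_X$. Together with \eqref{from-samples}, this proves the main assertion. For any other $\eta$, the function $f_j^\eta$ is obtained from $f_j$ by a multiple of an admissible kernel. The sampling equivalence follows.

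\emph{Step 3: type II.} Here no spectral condition is needed. Let $1<p<\infty$ and $0\le f_j\le w$ with $w\in L_p(\N)$. An admissible kernel is dominated by a multiple of a product of one-dimensional Poisson kernels. Apply Mei's Hardy-Littlewood inequality \cite{Mei} in each variable. It gives $W$ with $\|W\|_p\lesssim\|w\|_p$ such that the real and imaginary parts of all $K_jf_j$ lie between $-W$ and $W$.

Every element of $L_p(\N;\ell_\infty)$ is a combination of four positive ones of comparable norm. So $(K_j)$ is bounded on that space. By duality it is bounded on $L_p(\N;\ell_1)$, and by interpolation on $L_p(\N;\ell_q)$. The column case reduces to this one through
\[
|K_jf_j(s)|^2\lesssim\int\|K_j(s,t)\|_\M\,|f_j(t)|^2dt .
\]
Finally, by \eqref{sampling}, each of $f_j$ and $f_j^\eta$ is obtained from the other by a multiple of an admissible kernel.
\end{proof}

\section{Operator-valued Triebel-Lizorkin spaces}\label{sec-TL}

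\subsection{Definitions and basic properties}
Write $\R=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}$. On each factor, choose a real smooth function $\chi$ equal to one for $|\xi|\le1$ and to zero for $|\xi|\ge2$. Use it to form the resolution of the unit $\chi$, $\chi(2^{-k}\cdot)-\chi(2^{1-k}\cdot)$, $k\ge1$.

For $j\in\mathbb N_0^n$, let $\widehat\varphi_j$ be the corresponding tensor product, and put $\varphi_j=0$ for other $j\in\mathbb Z^n$. Let $\widetilde\varphi_j=\sum_{|m|_\infty\le1}\varphi_{j+m}$. Let $\lambda_j$ have coordinates $2^{-j_i}$ on the $i$-th factor, and put $\RR_j=\RR(\lambda_j)$.

\begin{defn}
Let $\alpha\in\mathbb R^n$, and let $X$ be of type I or II. The space $F^\alpha_X(\R,\M)$ is the completion of $\D$ for
\[
\|f\|_{F^\alpha_X}=\big\|(2^{j\cdot\alpha}\varphi_j*f)_{j\in\mathbb N_0^n}\big\|_X .
\]
We write $F^\alpha_{p,q}$ when $X=L_p(\N;\ell_q)$, with $\min(p,1)\le q\le\infty$. We write $F^{\alpha,c}_{p,q}$ when $X=L_p(\N;\ell^c_q)$, with $\min(p,2)\le q\le\infty$.
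\end{defn}

For $n=1$ and $p\ge1$, the norm of $F^{\alpha,c}_{p,2}$ is that of the space $F^{\alpha,c}_p$ of \cite{XX}.

\begin{thm}\label{thm-TL}
The following hold for $f\in\D$.
\begin{enumerate}[\rm(1)]
\item Different choices of the functions $\chi$ give equivalent quasi-norms.
\item If $\gamma\in\mathbb R^n$ and $J^\gamma$ has symbol $\prod_{i=1}^n(1+|\xi^{(i)}|^2)^{\gamma_i/2}$, where $\xi^{(i)}\in\mathbb R^{d_i}$, then $\|J^\gamma f\|_{F_X^{\alpha-\gamma}}\approx\|f\|_{F^\alpha_X}$.
\item We have
\[
\|f\|_{F^\alpha_X}\approx\Big\|\Big(2^{j\cdot\alpha}\sum_{R\in\RR(\lambda_j/8)}\un_R\otimes\varphi_j*f(s_R)\Big)_j\Big\|_X .
\]
\item Let $n=1$, $m\in\mathbb R$ and $0\le\delta<1$. If $T_\sigma$ is a pseudo-differential operator with symbol $\sigma\in S^m_{1,\delta}$, then $\|T_\sigma f\|_{F_X^{\alpha-m}}\lesssim\|f\|_{F^\alpha_X}$. For column norms, $\sigma$ may be $\M$-valued, acting on the left.
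\end{enumerate}
\end{thm}

\begin{proof}
Let $(\psi_j)$ be a second decomposition. Then
\[
\psi_j*J^\gamma f=\sum_{|k|_\infty\le1}(J^\gamma\psi_j)*\varphi_{j+k}*f,
\]
and the kernels $2^{-j\cdot\gamma}J^\gamma\psi_j(s-t)$ are admissible up to a constant. Theorem \ref{thm-peetre} gives one inequality in (1) and (2), and symmetry gives the other. Part (3) is the last assertion of that theorem.

For (4), put $f_j=\varphi_j*f$. Then $\varphi_i*T_\sigma f_j=T_{\sigma_{ij}}f_j$, where
\[
\sigma_{ij}(s,\xi)=\widehat{\widetilde\varphi}_j(\xi)\int\varphi_i(t)\,e^{-2\pi{\rm i}t\cdot\xi}\,\sigma(s-t,\xi)\,dt .
\]
We claim that for all $L$ and all multi-indices $\nu$,
\[
\|\partial_\xi^\nu\sigma_{ij}(s,\xi)\|\lesssim2^{-L|i-j|}\,2^{j(m-|\nu|)} .
\]
This is immediate if $|i-j|\le4$. Otherwise the spectrum of $t\mapsto\varphi_i(t)e^{-2\pi{\rm i}t\cdot\xi}$ lies at distance $\gtrsim2^{\max(i,j)}$ from the origin. Integrating by parts with $\Delta_t^k$ then gains a factor $2^{-2k(1-\delta)\max(i,j)}$ for every $k$, which proves the claim.

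Thus the kernel of $T_{\sigma_{ij}}$ is $C2^{jm-L|i-j|}$ times an admissible kernel at scale $\lambda_j$. Apply Theorem \ref{thm-peetre} for each fixed value of $i-j$, and sum by \eqref{triangle} with $L>|\alpha-m|$.
\end{proof}

\begin{rmk}
For $p\ge1$, approximation in $L_p(\N)$ extends Theorem \ref{thm-peetre} to all $f_j\in L_p(\N)$ with the stated spectra. In that case (1) and (2) hold for all $L_1(\M)+\M$-valued tempered distributions.
\end{rmk}

\subsection{Duality}
Let $X$ be of type I with $p=1$, so that $q\ge1$ and $\frac1u+\frac1v=\frac1{q'}$. A \emph{$u$-weight} is a finitely supported family of positive $a_R\in\SM$, indexed by $\bigcup_j\RR_j$, such that $\un_R\otimes a_R^2\le a^2$ for all $R$ and some $a\ge0$ with $\|a\|_u\le1$. For $g\in\mathcal S'(\R;\M)$, define
\[
\|g\|_*=\sup\Big(\sum_j2^{-q'j\cdot\alpha}\sum_{R\in\RR_j}\int_R\big\|a_R\,(\varphi_j*g)(s)\,b_R\big\|_{q'}^{q'}\,ds\Big)^{1/q'} .
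\]
The supremum runs over $u$-weights $(a_R)$ and $v$-weights $(b_R)$, with the usual change when $q'=\infty$.

\begin{thm}\label{thm-dual}
Under the pairing $\langle f,g\rangle=\tau\int fg^*$, the dual of $F^\alpha_X(\R,\M)$ is $\{g:\|g\|_*<\infty\}$, with equivalent norms.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $\|g\|_*<\infty$ and $f\in\D$. Put $f_j=2^{j\cdot\alpha}\widetilde\varphi_j*f$ and $g_j=2^{-j\cdot\alpha}\varphi_j*g$, so that $\langle f,g\rangle=\sum_j\langle f_j,g_j\rangle$. By \eqref{sampling}, for a fixed small $\eta$,
\[
f_j=\sum_{k\in\mathbb Z^d}m_{j,k}\,c_j^k,\qquad c_j^k=\sum_{R\in\RR_j}\un_R\otimes f_j(s_R+\eta\lambda_jk).
\]
Here the $m_{j,k}$ are scalar functions bounded by $C_L(1+|k|)^{-L}$ for every $L$. Theorem \ref{thm-peetre} gives $\|c^k\|_X\lesssim(1+|k|)^N\|f\|_{F_X^\alpha}$.

Truncate $c^k$ to a large cube and factor it by Proposition \ref{prop-step}(1). Up to constants, the outer factors are a $u$-weight and a $v$-weight. H\"older's inequality yields
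\[
\Big|\sum_j\langle m_{j,k}c_j^k,g_j\rangle\Big|\lesssim(1+|k|)^{N-L}\,\|f\|_{F^\alpha_X}\|g\|_* .
\]
The truncation can be removed because $g_j$ has polynomial growth. Summing over $k$ gives $|\langle f,g\rangle|\lesssim\|f\|_{F^\alpha_X}\|g\|_*$.

\emph{Step 2.} Let $\Lambda$ be a functional of norm one. By \eqref{triangle}, $\|\phi\otimes x\|_{F^\alpha_X}$ is at most $\|x\|_1$ times a Schwartz seminorm of $\phi$. Hence $\Lambda=\langle\cdot,g\rangle$ for a unique $g\in\mathcal S'(\R;\M)$.

Fix weights $(a_R)$ and $(b_R)$, and let $(a_j)$ and $(b_j)$ be the associated step families. Let $(y_j)$ be a finite family of $\SM$-valued simple functions of bounded support with $\|y\|_{\ell_q(L_q)}\le1$. Then
\[
f=\sum_j2^{-j\cdot\alpha}\varphi_j*(a_jy_jb_j)\in\D,\qquad\Lambda(f)=\sum_j\langle y_j,a_jg_jb_j\rangle .
\]
So it suffices to show that $\|f\|_{F^\alpha_X}\lesssim1$.

Fix $m$ with $|m|_\infty\le1$. Splitting the convolution over the boxes of $\RR_j$ gives
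\[
\varphi_{j+m}*\varphi_j*(a_jy_jb_j)=\sum_{k\in\mathbb Z^d}a_j(\cdot+\lambda_jk)\,y_{j,k}\,b_j(\cdot+\lambda_jk),
\]
with $\|y_{j,k}\|_q\lesssim(1+|k|)^{-L}\|y_j\|_q$. We have $\|(a_j)\|_{u,\infty,\infty}\le1$. By Proposition \ref{prop-step}(2), or trivially if $u=\infty$, we can write $a_j(\cdot+\lambda_jk)=A_k\alpha_{j,k}$ with contractions $\alpha_{j,k}$ and $\|A_k\|_u\lesssim(1+|k|)^{d/u}$. The same holds on the right. The $k$-th term therefore has $X$-norm $\lesssim(1+|k|)^{\beta-L}$, and \eqref{triangle} completes the proof.
\end{proof}

The choice $u=\infty$, $q=v=2$ and $\alpha=0$ gives the local product Hardy space.

\begin{cor}
The dual of the $n$-parameter space normed by $\|(\sum_j|\varphi_j*f|^2)^{1/2}\|_1$ consists of those $g$ for which
\[
\sum_j\sum_{R\in\RR_j}\tau\Big(w_R\int_R|\varphi_j*g(s)|^2ds\Big)\le C^2\,\tau_\N(w)
\]
whenever $w_R\in\SM$ and $0\le\un_R\otimes w_R\le w$ for all $R$. The least $C$ is an equivalent norm.
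\end{cor}

If $\M=\mathbb C$, decomposing $(w_R)$ into level sets reduces the test to $w=\un_U$ and $w_R=\un_{\{R\subset U\}}$. This is the open set condition of Chang and Fefferman.

\section{Maximal characterizations}

Let $X$ be of type I with $q=\infty$. Examples are $L_p(\N;\ell_\infty)$ and $L_p(\N;\ell_\infty^c)$, for any $0<p<\infty$. In this section we write $\psi_j=2^{jd}\psi(2^j\cdot)$ for $\psi\in\mathcal S(\R)$ and $j\ge0$. No spectral condition is imposed on the kernels.

\begin{thm}\label{thm-grand}
Let $\phi\in\mathcal S(\R)$ with $\int\phi\ne0$, and let $\mathcal B$ be a bounded subset of $\mathcal S(\R)$. Then for $f\in\D$,
\[
\big\|(\psi_j*f)_{j\ge0,\,\psi\in\mathcal B}\big\|_X\lesssim\big\|(\phi_j*f)_{j\ge0}\big\|_X .
\]
\end{thm}

Since $\mathcal B$ may contain bounded families of translates and dilates, this includes nontangential maximal functions with a continuous scale parameter.

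\begin{proof}
Because $q=\infty$, the norm of a family $(x_\iota)$ is unchanged if we adjoin finite sums $\sum m_\iota x_\iota$ with scalar functions satisfying $\sum|m_\iota|\le1$. The same is true of $L_p$-limits of such sums. This covers the integrals and the evaluations at variable points used below, since $f$ is a finite sum of Schwartz functions times fixed operators.

Put $g_j=\phi_j*f$ and
\[
M_\rho=\big\|(g_j(\cdot+2^{-j}z))_{j\ge0,\,|z|_\infty\le\rho}\big\|_X .
\]
These numbers are finite, as the $g_j$ decrease rapidly, uniformly in $j$. Let $M_{\mathcal B}$ be the left side in the theorem, and let $\eta\le1$ be a power of two.

\emph{Step 1.} Consider the functions $\sum_R\un_R\otimes g_j(s_R+2^{-j}z)$, where $R$ runs over the dyadic cubes of side $\eta2^{-j}$ and $z\in[0,\eta]^d$. They form a family of norm at most $M_\eta$. For $\rho\ge1$, each function defining $M_\rho$ is a pointwise selection among their translates by at most $\rho/\eta+1$ cubes in each direction. By Proposition \ref{prop-step}(2),
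\begin{equation}\label{aperture}
M_\rho\lesssim(\rho/\eta)^{d/p}M_\eta .
\end{equation}

\emph{Step 2.} By \cite[Chapter III, \S1.3]{St}, each $\psi\in\mathcal B$ can be written as $\sum_{k\ge0}\theta^{(k)}*\phi_k$. Here, for every $L$, the functions $2^{kL}\theta^{(k)}$ stay in a bounded subset of $\mathcal S(\R)$, uniformly in $k$ and $\psi$. Then
\[
\psi_j*f=\sum_k\int\theta^{(k)}(z)\,g_{j+k}(\cdot-2^{-j}z)\,dz .
\]
Split the integral into the unit ball and dyadic annuli. By \eqref{triangle} and \eqref{aperture}, for $L>d/p$,
\begin{equation}\label{grand}
M_{\mathcal B}^\kappa\lesssim\sum_{k,m\ge0}2^{-(k+m)L\kappa}M_{2^{k+m}}^\kappa\lesssim M_1^\kappa .
\end{equation}

\emph{Step 3.} Fix an integer $L>d/p$. On each dyadic cube $R$ of side $\eta2^{-j}$, let $P_j$ equal the Taylor polynomial $P_{j,R}$ of $g_j$ at $s_R$ of degree $L-1$. For $s\in R$ and $|z|_\infty\le\eta$,
\[
g_j(s+2^{-j}z)-P_{j,R}(s+2^{-j}z)=\eta^L\,\psi_j*f(s).
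\]
The function $\psi$ depends on $s$ and $z$, but it stays in a bounded subset of $\mathcal S(\R)$ that does not depend on $\eta$. Also, $P_{j,R}(s+2^{-j}z)$ is a combination of the $(\eta2^{-j})^{|\gamma|}\partial^\gamma P_j(s)$ with bounded scalar coefficients. Proposition \ref{prop-poly} and \eqref{grand} give
\[
M_\eta\lesssim\|(P_j)\|_X+\eta^LM_1\lesssim M_0+\eta^LM_1 .
\]
By \eqref{aperture}, it follows that $M_1\lesssim\eta^{-d/p}M_0+\eta^{L-d/p}M_1$. For small $\eta$ this gives $M_1\lesssim M_0$, and \eqref{grand} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E. Andruchow and G. Larotonda. Nonpositively curved metric in the positive cone of a finite von Neumann algebra. \emph{J. London Math. Soc.} 74 (2006), 205--218.

\bibitem{Br} L. G. Brown. Lidskii's theorem in the type II case. In \emph{Geometric methods in operator algebras (Kyoto, 1983)}, Pitman Res. Notes Math. 123, 1986, 1--35.

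\bibitem{CL} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, learning, and games}. Cambridge Univ. Press, 2006.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman. A continuous version of duality of $H^1$ with BMO on the bidisc. \emph{Ann. of Math.} 112 (1980), 179--201.

\bibitem{CRX} Z. Chen, N. Randrianantoanina and Q. Xu. Atomic decompositions for noncommutative martingales. \emph{J. Funct. Anal.} 284 (2023).

\bibitem{CN} D. Cruz-Uribe and C. J. Neugebauer. Weighted norm inequalities for the geometric maximal operator. \emph{Publ. Mat.} 42 (1998), 239--263.

\bibitem{Cu} I. Cuculescu. Martingales on von Neumann algebras. \emph{J. Multivariate Anal.} 1 (1971), 17--27.

\bibitem{FS1} C. Fefferman and E. M. Stein. Some maximal inequalities. \emph{Amer. J. Math.} 93 (1971), 107--115.

\bibitem{FS2} C. Fefferman and E. M. Stein. $H^p$ spaces of several variables. \emph{Acta Math.} 129 (1972), 137--193.

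\bibitem{FJ} M. Frazier and B. Jawerth. A discrete transform and decompositions of distribution spaces. \emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem{FK} B. Fuglede and R. V. Kadison. Determinant theory in finite factors. \emph{Ann. of Math.} 55 (1952), 520--530.

\bibitem{HWWX} G. Hong, L. Wang, X. Wang and B. Xu. Noncommutative maximal weak type $(1,1)$ estimates for convolution operators under $L_1$-H\"ormander conditions. arXiv:2610.25761.

\bibitem{Ju} M. Junge. Doob's inequality for non-commutative martingales. \emph{J. Reine Angew. Math.} 549 (2002), 149--190.

\bibitem{JP} M. Junge and J. Parcet. Mixed-norm inequalities and operator space $L_p$ embedding theory. \emph{Mem. Amer. Math. Soc.} 203 (2010).

\bibitem{JX} M. Junge and Q. Xu. Noncommutative maximal ergodic theorems. \emph{J. Amer. Math. Soc.} 20 (2007), 385--439.

\bibitem{KA} F. Kubo and T. Ando. Means of positive linear operators. \emph{Math. Ann.} 246 (1980), 205--224.

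\bibitem{Mei} T. Mei. Operator valued Hardy spaces. \emph{Mem. Amer. Math. Soc.} 188 (2007).

\bibitem{Pe} J. Peetre. On spaces of Triebel-Lizorkin type. \emph{Ark. Mat.} 13 (1975), 123--130.

\bibitem{Pi} G. Pisier. Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps. \emph{Ast\'erisque} 247 (1998).

\bibitem{Qiu} Y. Qiu. On the OUMD property for the column Hilbert space $C$. arXiv:1107.4941.

\bibitem{St} E. M. Stein. \emph{Harmonic analysis}. Princeton Univ. Press, 1993.

\bibitem{Stu} K.-T. Sturm. Nonlinear martingale theory for processes with values in metric spaces of nonpositive curvature. \emph{Ann. Probab.} 30 (2002), 1195--1222.

\bibitem{Tr} H. Triebel. \emph{Theory of function spaces}. Birkh\"auser, 1983.

\bibitem{XX} R. Xia and X. Xiong. Operator-valued Triebel-Lizorkin spaces. arXiv:1804.01930.

\bibitem{XX2} R. Xia and X. Xiong. Mapping properties of operator-valued pseudo-differential operators. arXiv:1804.03435.

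\bibitem{XXY} X. Xiong, Q. Xu and Z. Yin. Sobolev, Besov and Triebel-Lizorkin spaces on quantum tori. \emph{Mem. Amer. Math. Soc.} 252 (2018).

\end{thebibliography}

\end{document}
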